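\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\DeclareMathOperator\sP{P}
\DeclareMathOperator\sE{E}
\DeclareMathOperator\sI{I}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Prophet inequalities for i.i.d. random variables\\ with an arbitrary random number of arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X_1,\dots,X_N$ be i.i.d. nonnegative offers, where $N\geq1$ is an independent random variable with generating function $G$. Let $C(N)$ be the largest possible ratio of the expected maximum to the optimal stopping value. This is also the best constant valid for all arrival processes that deliver $N$ offers. For every distribution of $N$ it is proved that $\Lambda\leq C(N)\leq2\Lambda$, where $\Lambda$ is the Luxemburg norm of $G'$ for the Young function inverse to $t\mapsto\sE\min(N,t)$. It follows that a prophet inequality holds if and only if $\sE N<\infty$ or, for some $\lambda>1$, the solutions of $\sE\min(N,t_i)=\lambda^i$ satisfy $\sum t_i/t_{i+1}<\infty$. The exact value of $C(N)$ is found whenever $N$ has an increasing or a decreasing hazard rate. The bounds $C(N)\leq(1+o(1))\log\sE N/\log\log\sE N$ and $C(N)\leq\log(\sE N^2/(\sE N)^2)+O(1)$ are proved, and both are sharp. For the sale of large stocks of several resources, a similar Luxemburg norm is the asymptotically exact constant, uniformly in the distribution of $N$.
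\end{abstract}

\section{Introduction}

A seller holds one item and receives nonnegative i.i.d. offers $X_1,X_2,\dots$ at times $S_1<S_2<\cdots$. At a deadline $T$ the item loses its value. The arrival times and the deadline are independent of the offers, but may otherwise have any joint distribution for which the number $N$ of indices $j$ with $S_j\leq T$ is finite. All distributions are known. The seller and a prophet can expect, respectively,
\begin{equation*}
V:=\sup_\tau\sE[X_\tau\sI(\tau\leq N)]\qquad\mbox{and}\qquad M:=\sE\max\{X_1,\dots,X_N\},
\end{equation*}
where $\tau\leq\infty$ runs over the stopping rules for the sequence $(X_j,S_j)$, and the maximum of no offers is zero.

The aim of this paper is to decide when $M$ is bounded by a multiple of $V$, and to find the multiple. The seller is free to ignore the clock. So among all arrival processes with a given distribution of $N$, the least favorable is $S_j=j$, $T=N$. This is called the {\em random horizon model}. Let $C(N)\leq\infty$ be the least constant such that, in this model,
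\begin{equation*}
M\leq C(N)\,V\qquad\mbox{for every distribution of the offers.}
\end{equation*}
The same inequality then holds for every arrival process with count $N$. Conditioning on $\{N\geq1\}$ does not change $C(N)$, so in discussing $C(N)$ we assume $N\geq1$. Write $\mu:=\sE N\leq\infty$.

For $N\equiv n$, the constant $C(N)$ was found by Hill and Kertz (1982), and Kertz (1986) showed that it tends to $1.34149\ldots$\,. Allaart (2007) proved that this limit bounds $M/V$ for Poisson arrivals with a fixed deadline. He also showed that it fails for other renewal processes, and asked which bounds remain true for them. Prophet inequalities with a random horizon were introduced by Hajiaghayi, Kleinberg and Sandholm (2007). Alijani et al.\ (2020) proved that $C(N)\leq2-1/\mu$ if $N$ has an increasing hazard rate, with equality for geometric $N$. They also constructed horizons $N\leq n$ for which $C(N)$ is at least of order $\log n/\log\log n$. Giambartolomei, Mallmann-Trenn and Saona (2025) extended the bound $2-1/\mu$ to horizons that dominate the geometric in the generating function order, and gave a bound that grows linearly in $\sE N^2/\mu^2$. Loiseau et al.\ (2026) computed the exact ratio of single-threshold rules for a class of horizons that includes the geometric and the uniform.

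These upper bounds for random horizons all come from a single threshold. Giambartolomei et al.\ showed that a single threshold can be worse than the optimal rule by an unbounded factor, so such rules cannot locate the boundary between the good horizons and the bad ones.

The main result, proved in Section~\ref{general}, is that for every $N$,
\begin{equation}
\Lambda\leq C(N)\leq2\Lambda,\qquad\Lambda:=\inf\left\{\lambda>0:\int_0^1\Phi\big(G'(z)/\lambda\big)\,dz\leq1\right\},
\label{eq:main}
\end{equation}
where $G(z)=\sE z^N$ and $\Phi$ is the inverse of $t\mapsto\sE\min(N,t)$. Thus a family of horizons admits a uniform prophet inequality exactly when $\Lambda$ is bounded on it. For a single horizon the condition reduces to the convergence of a series. Section~\ref{exact} removes the factor $2$ for all horizons with a monotone hazard rate, by means of a recursion that contains the Hill--Kertz constants as a special case. Section~\ref{size} finds the worst case given the mean or the variance of $N$, with sharp leading constants; in the latter case this replaces the known linear bound by a logarithmic one. Section~\ref{other} treats Poisson arrivals with a random deadline, and the sale of large stocks, where the analogue of $\Lambda$ is asymptotically exact for all horizons.

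Two limitations should be noted. For one item and a non-monotone hazard rate, the exact constant is obtained only as the solution of a variational problem (Lemma~\ref{lem:cut}). And a particular process whose arrival times reveal information about $N$ may satisfy an inequality with a constant smaller than $C(N)$.

Several of the tools are known. The reduction of a random horizon to discounting is in Samuel-Cahn (1996), and the estimate \eqref{eq:excess} below is of the type used by Samuel-Cahn (1984). For fixed $n$, Correa et al.\ (2017) divided the prophet's quantiles among the successive offers. Accepting with an attenuated probability, so as to keep the item available, is the idea of Alaei (2014). Gordon et al.\ (2002) related expected maxima of weighted i.i.d. variables to Orlicz norms of the weights.

\section{Notation and the constant $\Lambda$} \label{notation}

Write $x\wedge y$ and $x\vee y$ for the minimum and maximum, and $|A|$ for Lebesgue measure. An integral without limits is taken over $(0,1)$. For $t\geq0$, put
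\begin{equation*}
s(t):=\sP(N\geq t),\qquad m(t):=\sE(N\wedge t)=\int_0^ts(x)\,dx,
\end{equation*}
and let $s_j:=s(j)$ and $m_j:=m(j)$. The index $j$ of an offer runs over the positive integers with $s_j>0$. Define
\begin{equation*}
\Phi(y):=\inf\{t\geq0:m(t)\geq y\},\qquad\Psi(x):=\int_0^\infty(xs(t)-1)^+\,dt,
\end{equation*}
where $\inf\emptyset=\infty$. The function $\Phi$ is convex, vanishes at $0$, has slope $1/s_j$ on $(m_{j-1},m_j)$, and is infinite beyond $\mu$.

A generic offer is written as $X=Q(U)$, where $U$ is uniform on $(0,1)$ and $Q\geq0$ is nonincreasing. Thus small values of $U$ are the good ones. Independent randomization does not increase $V$, so we may assume that the seller observes i.i.d. uniform variables $U_j$ with $X_j=Q(U_j)$. The density of $U_1\wedge\dots\wedge U_N$ is
\begin{equation*}
h(u):=\sE[N(1-u)^{N-1}]=G'(1-u).
\end{equation*}
It is positive and nonincreasing on $(0,1)$, with $h(0^+)=\mu$. In the random horizon model, $N$ is independent of $(\tau,X_\tau)$, and so
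\begin{equation}
M=\int Qh,\qquad V=\sup_\tau\sE[s_\tau X_\tau],
\label{eq:values}
\end{equation}
where the payoff is zero if $\tau=\infty$. Since $s_\tau X_\tau\leq1+\sum_j(s_jX_j-1)^+$, it follows that
\begin{equation}
V\leq1+\sum_j\sE(s_jX-1)^+=1+\int\Psi(Q).
\label{eq:excess}
\end{equation}

Finally, let
\begin{equation*}
J(\lambda):=\int\Phi(h/\lambda),\qquad\Lambda:=\inf\{\lambda>0:J(\lambda)\leq1\},\qquad\Lambda^*:=\inf_{\lambda>0}\lambda(1+J(\lambda)).
\end{equation*}
Clearly $\Lambda^*\leq2\Lambda$. These two numbers are the Luxemburg and Orlicz norms of $h$, but no facts about Orlicz spaces will be needed.

\section{Prophet inequalities for arbitrary horizons} \label{general}

This section proves \eqref{eq:main} and derives the series test. The first lemma turns the computation of $C(N)$ into the problem of cutting $h$ into pieces, one for each offer. For $\lambda>0$, call a sequence $(f_j)$ of measurable functions on $(0,1)$ {\em $\lambda$-admissible} if, for every $j$,
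\begin{equation}
0\leq f_j\leq r_j\quad\mbox{a.e.},\qquad\mbox{where}\quad r_j:=\lambda-\sum_{i<j}\int f_i.
\label{eq:admissible}
\end{equation}

\begin{lemma} \label{lem:cut}
$C(N)\leq\lambda$ if and only if $h=\sum_js_jf_j$ a.e. for some $\lambda$-admissible sequence $(f_j)$.
\end{lemma}

\noindent{\em Proof.} Given such a sequence, let the seller accept offer $j$, if no earlier offer was accepted, with probability $f_j(U_j)/r_j$, where $0/0:=0$. By induction, $\sP(\tau\geq j)=r_j/\lambda$. The expected return is therefore $\lambda^{-1}\sum_js_j\int Qf_j=M/\lambda$.

For the converse, let $D\subset L^1(0,1)$ be the set of all sums $\sum_js_jf_j$ with $(f_j)$ $\lambda$-admissible. The admissible sequences form a convex set, compact in the product of the weak$^*$ topologies of $L^\infty$. Also $\sum_{j>n}s_j\int f_j\leq\lambda s_n\to0$, uniformly on this set. Hence $D$ is convex and weakly compact. If $h\notin D$, there is a bounded function $q$ with $\int qh>\sup_{g\in D}\int qg$. Since $D$ is closed under multiplication by indicator functions, $q$ may be replaced by $q^+$. Take $X_j=q(U_j)$. For any stopping rule $\tau$, the functions $f_j(u)=\lambda\sP(\tau=j\,|\,U_j=u)$ are $\lambda$-admissible, because $\{\tau\geq j\}$ is independent of $U_j$. Thus
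\begin{equation*}
\lambda V\leq\sup_{g\in D}\int qg<\int qh=\sE q(U_1\wedge\dots\wedge U_N)\leq M,
\end{equation*}
and $C(N)>\lambda$. $\Box$

\bigskip
The next lemma supplies unfavorable distributions for the offers. With a view to Section~\ref{other}, it does not require $N$ to be an integer.

\begin{lemma} \label{lem:dual}
Let $s,m,\Phi,\Psi$ and $\mu$ be formed from any finite random variable $N\geq0$ with $\sP(N>0)>0$. Let $g:(0,1)\to[0,\infty)$ be nonincreasing, and suppose $\int\Phi(g)>b$, where $b>0$. Then there is a bounded nonincreasing $Q\geq0$ such that
\begin{equation*}
\int Qg>b+\int\Psi(Q).
\end{equation*}
If $N$ is integer-valued, $Q$ can be chosen to take finitely many values.
\end{lemma}

\noindent{\em Proof.} Suppose first that $g(u_0)>\mu$ for some $u_0$. Since $\Psi(x)\leq\mu x$, a sufficiently large multiple of the indicator of $(0,u_0)$ will do.

Otherwise, $\Phi(g)\leq\omega:=\sup\{t:s(t)>0\}$ on $(0,1)$. By monotone convergence there is a real number $n<\omega$ such that $t(u):=\Phi(g(u))\wedge n$ has integral greater than $b$. Put $Q(u):=1/s(t(u))$. This function is bounded and nonincreasing, and it takes finitely many values if $N$ is integer-valued. Because $s$ is nonincreasing and $m(t(u))\leq g(u)$,
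\begin{equation*}
\Psi(Q(u))=Q(u)m(t(u))-t(u)\leq Q(u)g(u)-t(u).
\end{equation*}
The left side is bounded, and integration gives the result. $\Box$

\begin{theorem} \label{thm:main}
For every distribution of $N$,
\begin{equation*}
\Lambda\leq C(N)\leq\Lambda^*\leq2\Lambda.
\end{equation*}
\end{theorem}

\noindent{\em Proof.} Let $0<\lambda<\Lambda$, so that $J(\lambda)>1$. Apply Lemma~\ref{lem:dual} with $g=h/\lambda$ and $b=1$. By \eqref{eq:values} and \eqref{eq:excess}, the resulting $Q$ satisfies
\begin{equation*}
M=\int Qh>\lambda\left(1+\int\Psi(Q)\right)\geq\lambda V.
\end{equation*}
Hence $C(N)\geq\Lambda$.

Now take any $\lambda$ with $J(\lambda)<\infty$. Cut the region under the graph of $h$ into horizontal strips of heights $\lambda s_1,\lambda s_2,\dots$, starting from the bottom. That is, put
\begin{equation}
f_j:=\frac{h\wedge\lambda m_j-h\wedge\lambda m_{j-1}}{s_j}.
\label{eq:strips}
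\end{equation}
Almost everywhere $\Phi(h/\lambda)<\infty$, and $\Phi$ has slope $1/s_j$ on $(m_{j-1},m_j)$. Therefore
\begin{equation}
0\leq f_j\leq\lambda,\qquad\sum_js_jf_j=h,\qquad\sum_jf_j=\lambda\Phi(h/\lambda).
\label{eq:strip-sums}
\end{equation}
In particular $f_j+\sum_{i<j}\int f_i\leq\lambda(1+J(\lambda))$, so the sequence is $\lambda(1+J(\lambda))$-admissible. Lemma~\ref{lem:cut} gives $C(N)\leq\Lambda^*$. $\Box$

\begin{remark}
{\rm
The rule just constructed depends on an offer only through its quantile $U_j$. It also gives more than an inequality between expectations. For every Borel set $A$, it sells at a price in $A$ with probability exactly $\sP(X_1\vee\dots\vee X_N\in A)/\{\lambda(1+J(\lambda))\}$.
}
\end{remark}

If $\mu<\infty$, then $M\leq\mu\sE X\leq\mu V$, so $C(N)$ is finite. The remaining horizons are classified by the following test.

\begin{theorem} \label{thm:series}
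Suppose $\mu=\infty$. Then $C(N)<\infty$ if and only if there is a $\lambda>1$ such that the numbers $t_i$ defined by $\sE(N\wedge t_i)=\lambda^i$ satisfy
\begin{equation}
\sum_{i=0}^\infty\frac{t_i}{t_{i+1}}<\infty.
\label{eq:series}
\end{equation}
\end{theorem}

\noindent{\em Proof.} Note that $t_i=\Phi(\lambda^i)$, $t_0=1$ and $t_i\to\infty$.

Assume \eqref{eq:series}. Since $n(1-u)^{n-1}\leq n\wedge(1/u)$, we have $h(u)\leq m(1/u)$. So $\Phi(h(u)/\lambda^2)$ is at most $1$ when $1/u\leq t_1$, and at most $t_i$ when $t_{i+1}<1/u\leq t_{i+2}$. Thus $J(\lambda^2)\leq1+\sum_it_i/t_{i+1}$, and $C(N)\leq\Lambda^*<\infty$.

Conversely, assume $C(N)<\infty$. By Theorem~\ref{thm:main}, $J(\kappa)<\infty$ for some $\kappa\geq1$. Take $\lambda=8\kappa$, and set $g_i:=\lambda^i/t_i$ and $\phi(p):=\int_0^ph=1-\sE(1-p)^N$. The inequalities $(1-e^{-1})(1\wedge np)\leq1-(1-p)^n\leq1\wedge np$ show that
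\begin{equation*}
(1-e^{-1})g_i\leq\phi(1/t_i)\leq g_i.
\end{equation*}
By convexity, $\Phi(y)\geq y/g_i$ for $y\geq\lambda^i$, and so $\Phi(y)\geq(y-\lambda^i)/g_i$ for all $y\geq0$. Also $\kappa\lambda^i/t_{i+1}=g_{i+1}/8$ and $1-e^{-1}-1/8>1/2$. Hence, for $0\leq a\leq1/t_{i+1}$,
\begin{equation}
\kappa\int_a^{1/t_{i+1}}\Phi(h/\kappa)\geq\frac{\phi(1/t_{i+1})-\phi(a)-g_{i+1}/8}{g_i}\geq\frac{g_{i+1}/2-\phi(a)}{g_i}.
\label{eq:block}
\end{equation}
With $a=0$ the left side tends to zero as $i\to\infty$, so $g_{i+1}/g_i\to0$. Now take $a=1/t_{i+2}$. For large $i$ we have $\phi(a)\leq g_{i+2}\leq g_{i+1}/4$, so the right side of \eqref{eq:block} is at least $g_{i+1}/(4g_i)=\lambda t_i/(4t_{i+1})$. The left sides have sum at most $\kappa J(\kappa)$, and \eqref{eq:series} follows. $\Box$

\begin{example} \label{ex:power}
{\rm
If $s_j=1/j$, then $m(t)=\log t+O(1)$ and the series converges. So a prophet inequality can hold when $\sE N=\infty$. If $s_j=j^{-\theta}$ with $0<\theta<1$, then $m(t)$ is of order $t^{1-\theta}$, the terms of the series do not tend to zero, and $C(N)=\infty$. More generally, \eqref{eq:series} forces $m(t)=t^{o(1)}$. Since $s(t)\leq m(t)/t$, a prophet inequality requires that $\sE N^\theta<\infty$ for all $\theta<1$.
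}
\end{example}

\section{Exact prophet inequalities for monotone hazard rates} \label{exact}

Let $\rho_j:=s_{j+1}/s_j$. The horizon has an increasing hazard rate (IHR) if $\rho_j$ is nonincreasing; in that case $\mu<\infty$. It has a decreasing hazard rate (DHR) if it is unbounded and $\rho_j$ is nondecreasing. In both cases the problem of Lemma~\ref{lem:cut} can be solved exactly. Each offer receives the tallest horizontal strip that \eqref{eq:admissible} permits. The strips are taken from the top down in the IHR case, and from the bottom up in the DHR case.

To be precise, let $K(y):=\int(h\wedge y)$. Given $\lambda>0$, put $r_1:=\lambda$, and define recursively
\begin{align*}
\mbox{IHR:}\qquad&y_0:=\mu,\qquad y_j:=(y_{j-1}-s_jr_j)\vee0;\\
\mbox{DHR:}\qquad&y_0:=0,\qquad y_j:=(y_{j-1}+s_jr_j)\wedge\mu;
\end{align*}
where in both cases
\begin{equation*}
r_{j+1}:=r_j-|K(y_j)-K(y_{j-1})|/s_j.
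\end{equation*}
As $K$ is $1$-Lipschitz, every $r_j$ is nonnegative, and so $(y_j)$ is monotone. Let $y_*$ be its last term or its limit. Call $\lambda$ {\em exhaustive} if $y_*=0$ in the IHR case, or $y_*=\mu$ in the DHR case.

\begin{theorem} \label{thm:exact}
If $N$ is IHR or DHR, then $C(N)\leq\lambda$ if and only if $\lambda$ is exhaustive. Thus $C(N)$ is the least exhaustive number, and is infinite if there is none.
\end{theorem}

\noindent{\em Proof.} The functions $f_j:=|h\wedge y_j-h\wedge y_{j-1}|/s_j$ satisfy \eqref{eq:admissible} with the present $r_j$. If $\lambda$ is exhaustive, then $\sum_js_jf_j=h$, and Lemma~\ref{lem:cut} applies.

Suppose $\lambda$ is not exhaustive. Then $|y_j-y_{j-1}|=s_jr_j$ for every $j$. We construct a distribution with $M>\lambda V$.

\medskip
{\em Step 1: the thresholds.} Fix $n$ with $s_n>0$, and let $\pi_j:=|\{h\leq y_j\}|$. Put $w_n:=1$, and put $v_n:=0$ in the IHR case and $v_n:=1$ in the DHR case. For $j=n-1,\dots,1$, define
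\begin{equation}
v_j:=\rho_jw_{j+1},\qquad w_j:=w_{j+1}+\pi_j(v_j-v_{j+1}).
\label{eq:backward}
\end{equation}
In the IHR case $v_{n-1}\geq v_n$. If $v_j\geq v_{j+1}$, then $w_j\geq w_{j+1}\geq v_j$, and so $v_{j-1}=\rho_{j-1}w_j\geq\rho_jw_{j+1}=v_j$. By induction, $v_1\geq\dots\geq v_n=0$ and $w_1\geq v_1$.

In the DHR case $0\leq v_{n-1}\leq v_n=w_n$. If $0\leq v_j\leq v_{j+1}\leq w_{j+1}$, then \eqref{eq:backward} gives $v_j\leq w_j\leq w_{j+1}$, and so $0\leq v_{j-1}\leq v_j\leq w_j$. By induction, $0\leq v_1\leq\dots\leq v_n=1$.

\medskip
{\em Step 2: the distribution.} For $j<n$, let
\begin{equation*}
E_j:=\{u:\ y_{j-1}\wedge y_j<h(u)\leq y_{j-1}\vee y_j\},
\end{equation*}
and let $E_n$ be the rest of $(0,1)$. Put $Q_0:=v_j$ on $E_j$. By Step 1, $Q_0$ is a nondecreasing function of $h$, hence nonincreasing in $u$. For $j<n$ it is at most $v_j\wedge v_{j+1}$ on $\{h\leq y_j\}$, and at least $v_j\vee v_{j+1}$ elsewhere. Consequently
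\begin{equation*}
\int(Q_0\vee v_j)-\int(Q_0\vee v_{j+1})=\pi_j(v_j-v_{j+1}),
\end{equation*}
and by \eqref{eq:backward} the number $c:=w_j-\int(Q_0\vee v_j)$ does not depend on $j$.

In the DHR case, taking $j=n$ shows that $c=0$, and we set $Q:=Q_0$. In the IHR case, taking $j=1$ shows that $c=w_1-v_1\geq0$. Choose $\eps>0$ so small that $h(\eps)>y_1$; then $Q_0=v_1$ on $(0,\eps)$. Set $Q(u):=Q_0(u)+(c/\eps)\sI(u<\eps)$. In either case, $X=Q(U)$ satisfies
\begin{equation}
\sE(X\vee v_j)=w_j\quad(j\leq n),\qquad s_jv_j=s_{j+1}w_{j+1}\quad(j<n).
\label{eq:bellman}
\end{equation}
These are the backward induction equations for the rewards $s_1X_1,\dots,s_nX_n$, with a payment of $s_nv_n$ if all of them are refused. The value of that problem is thus $w_1$, and
\begin{equation}
V\leq w_1+\Big(\sup_{\tau>n}\sE[s_\tau X_\tau]-s_nv_n\Big)^+.
\label{eq:Vbound}
\end{equation}

\medskip
{\em Step 3: the comparison.} Let $j\leq n$. By construction, $f_j=0$ on $\{Q<v_j\}$ and $f_j=r_j$ on $\{Q>v_j\}$. The one exception is that, in the IHR case, $f_1=r_1-(\mu-h)$ on $(0,\eps)$. Apart from this exception,
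\begin{equation*}
s_j\int Qf_j=s_jr_j(w_j-v_j)+s_jv_j(r_j-r_{j+1})=r_js_jw_j-r_{j+1}s_jv_j.
\end{equation*}
By \eqref{eq:bellman} these terms telescope, so that
\begin{equation}
\sum_{j\leq n}s_j\int Qf_j=\lambda w_1-r_{n+1}s_nv_n-\eta,
\label{eq:telescope}
\end{equation}
where $\eta=0$ in the DHR case, and $0\leq\eta\leq c(\mu-h(\eps))$ in the IHR case.

In the IHR case, $h=\sum_{j\leq n}s_jf_j+h\wedge y_n$. Moreover $h>y_n$ wherever $Q>0$, and $\sE X=w_n=1$. Hence $M=\lambda w_1-\eta+y_n$, while \eqref{eq:Vbound} gives $V\leq w_1+\sum_{j>n}s_j$. Therefore
\begin{equation*}
M-\lambda V\geq y_*-\lambda\sum_{j>n}s_j-\eta.
\end{equation*}
Since $y_*>0$, this is positive if we first take $n$ large (or maximal, when $N$ is bounded), and then $\eps$ small.

In the DHR case, $h=\sum_{j\leq n}s_jf_j+(h-y_n)^+$, and $Q=1$ on $\{h>y_n\}$. Since $X\leq1=v_n$, \eqref{eq:Vbound} gives $V\leq w_1$. Also $r_{n+1}s_n\leq r_ns_n=y_n-y_{n-1}$. So by \eqref{eq:telescope},
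\begin{equation*}
M-\lambda V\geq\int(h-y_*)^+-(y_n-y_{n-1}).
\end{equation*}
The integral is positive because $y_*<\mu=h(0^+)$, and $y_n-y_{n-1}\to0$. Thus $M>\lambda V$ for large $n$. $\Box$

\begin{example} \label{ex:known}
{\rm
For $N\equiv n$ the theorem returns the Hill--Kertz constants. When $n=2$, for instance, $K(y)=y-y^2/4$ and $y_2=(2-2\lambda+\lambda^2/4)^+$ for $\lambda\leq2$, which gives $C(N)=4-2\sqrt2\doteq1.17157$.

For geometric $N$, with $\rho_j\equiv\rho=1-1/\mu$, summing the DHR recursion gives $\lambda=(1-\rho)\sum_js_jr_j+\rho K(y_*)$. The sum is at least $\mu$ if $\lambda$ is exhaustive, and equals $y_*<\mu$ if it is not. Hence $C(N)=1+\rho=2-1/\mu$, the value found by Alijani et al.\ (2020).
}
\end{example}

\begin{remark}
{\rm
Giambartolomei et al.\ (2025) conjectured that a single threshold cannot guarantee the ratio $2$ on the DHR horizons with finite mean. In fact no rule guarantees any constant ratio on this class. The horizons $N_z$ with $s_j=j^{-1/2}z^{j-1}$, $0<z\leq1$, are DHR, and have finite mean for $z<1$. For a fixed distribution of $X$, the value $V$ is largest at $z=1$, while $M$ increases to its value at $z=1$ as $z\uparrow1$. Since $C(N_1)=\infty$ by Example~\ref{ex:power}, it follows that $C(N_z)\to\infty$.
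}
\end{remark}

\section{How large can the constant be?} \label{size}

Often only the first one or two moments of the number of arrivals are specified. This section finds the worst case under such a constraint. Assume $\mu<\infty$, and define $\sigma(y):=s_j$ for $m_{j-1}\leq y<m_j$. Let $Y$ be a random variable on $(0,\mu)$ with density $y\mapsto|\{h>y\}|$.

\begin{lemma} \label{lem:Y}
We have $\sP(Y>y)\leq\sigma(y)$ for $0\leq y<\mu$, and for every $\lambda\geq1$,
\begin{equation*}
C(N)\leq\lambda+\sE\frac{1}{\sigma(Y/\lambda)}.
\end{equation*}
\end{lemma}

\noindent{\em Proof.} If $m_{j-1}\leq y<m_j$, then $h(u)\leq y+\sE[N(1-u)^{N-1}\sI(N\geq j)]$. Hence $\sP(Y>y)=\int(h-y)^+\leq s_j$. Next, $\lambda\Phi(h(u)/\lambda)=\int_0^{h(u)}dy/\sigma(y/\lambda)$, so $\lambda J(\lambda)=\sE[1/\sigma(Y/\lambda)]$ by Fubini's theorem. Now apply Theorem~\ref{thm:main}. $\Box$

\begin{theorem} \label{thm:moments}
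(a) For every positive integer $k$, $C(N)\leq k+\mu^{1/k}$.

(b) $C(N)\leq3+\log(4\sE N^2/\mu^2)$.
\end{theorem}

\noindent{\em Proof.} (a) Take $\lambda=\mu^{1/k}$ in Lemma~\ref{lem:Y}. On $\{Y<\lambda\}$ we have $\sigma(Y/\lambda)=s_1=1$. For $1\leq i<k$, the event $\{\lambda^i\leq Y<\lambda^{i+1}\}$, if nonempty, has probability at most $\sigma(\lambda^i)$, and $\sigma(Y/\lambda)\geq\sigma(\lambda^i)$ on it. So each of these $k$ events contributes at most $1$ to the expectation.

(b) Take $\lambda=2$, and let $p:=\sigma(\mu/2)$. Then $p=s_j$ for some $j$ with $m_{j-1}\leq\mu/2$, so $\sE[N\sI(N\geq j)]\geq\mu/2$. The Cauchy--Schwarz inequality gives $p\geq\mu^2/(4\sE N^2)$. Let $\bar F(y):=\sP(Y>y)$. Then $\sigma(Y/2)\geq p\vee\bar F(Y)$, and $\bar F(Y)$ is uniform on $(0,1)$. Hence $\sE[1/\sigma(Y/2)]\leq\int_0^1du/(p\vee u)=1+\log(1/p)$. $\Box$

\begin{corollary} \label{cor:sharp}
(a) As $n\to\infty$,
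\begin{equation*}
\sup_{N\leq n}C(N)\ \sim\ \sup_{\sE N\leq n}C(N)\ \sim\ \frac{\log n}{\log\log n}.
\end{equation*}

(b) For every $x>1$,
\begin{equation*}
1+\log x\leq\sup\{C(N):\sE N^2\leq x(\sE N)^2<\infty\}\leq4.39+\log x.
\end{equation*}
\end{corollary}

\noindent{\em Proof.} The upper bounds come from Theorem~\ref{thm:moments}. In (a), take $k=\lceil\log n/(\log\log n-2\log\log\log n)\rceil$, so that $n^{1/k}\leq\log n/(\log\log n)^2$.

The lower bounds use widely separated scales, in the spirit of the examples of Hajiaghayi et al.\ (2007) and Alijani et al.\ (2020). Let $k$ and $B$ be positive integers, and let $1<a<B$ and $0<c\leq B$. Let $N$ take the values $1,B,\dots,B^k$ and $X$ the values $1,a,\dots,a^k$, with
\begin{equation*}
\sP(N\geq B^i)=a^{-i},\qquad\sP(X\geq a^i)=cB^{-i},\qquad i=1,\dots,k.
\end{equation*}
Given $N=B^i$, the largest offer is at least $a^i$ with probability at least $1-e^{-c}$. Hence
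\begin{equation}
M\geq(1-e^{-c})\{1+k(1-1/a)\}.
\label{eq:exM}
\end{equation}
At most $B^i$ indices $j$ have $s_j=a^{-i}$, so by \eqref{eq:excess},
\begin{equation}
V\leq1+\sum_{i=0}^{k-1}B^i\sum_{l>i}a^{l-i}cB^{-l}\leq1+\frac{kca}{B-a}.
\label{eq:exV}
\end{equation}

For (a), take $a=c=\lceil\log k\rceil$ and $B=ka^3$. Then $M/V\geq(1-o(1))k$ as $k\to\infty$, and the largest $k$ with $B^k\leq n$ is asymptotic to $\log n/\log\log n$.

For (b), take $a=x^{1/k}$ and $c=\sqrt B$. Then $\sE N^2\leq B^k\mu\leq x\mu^2$. Letting $B\to\infty$ and then $k\to\infty$ in \eqref{eq:exM} and \eqref{eq:exV} gives the ratio $1+\log x$. $\Box$

\begin{remark}
{\rm
In the last construction take $x=e$, and divide the offers by $e$. They are then $[0,1]$-valued, and $M-V\geq e^{-1}-o(1)$. So for general arrival processes, i.i.d. offers pass the constant $1/4$ that appears in Allaart's (2007) renewal examples. They reach the bound $e^{-1}$ of Hill and Kertz (1983) for arbitrarily dependent sequences.
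}
\end{remark}

\begin{remark}
{\rm
The inequality $\Lambda\leq C(N)$ is an equality for $N\equiv1$. The factor $2$ in \eqref{eq:main} cannot be lowered below $1.63$. Indeed, for geometric $N$ one has $h(u)=\mu/\{1+(\mu-1)u\}^2$. As $\mu\to\infty$, with $z=\lambda^{-1/2}<1$,
\begin{equation*}
J(\lambda)\to-\int_1^\infty\log(1-z^2/x^2)\,dx=(1+z)\log(1+z)+(1-z)\log(1-z).
\end{equation*}
Thus $\Lambda\to1.224\ldots$, whereas $C(N)\to2$ by Example~\ref{ex:known}.
}
\end{remark}

\section{Other selling problems: continuous time and large stocks} \label{other}

Consider first Allaart's model with a random deadline. The offers arrive according to a Poisson process with unit rate, and $T$ is an independent finite random variable with $\sP(T>0)>0$. The arrival times are now informative, and $N$ may be zero. Form $s,m,\Phi$ and $\Psi$ from $T$ instead of $N$, let $h(u):=\sE[Te^{-uT}]$, and put $\Lambda_T:=\inf\{\lambda>0:\int\Phi(h/\lambda)\leq1\}$.

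\begin{theorem} \label{thm:poisson}
In this model, the least constant $C$ such that $M\leq CV$ for every distribution of the offers satisfies $\Lambda_T\leq C\leq2\Lambda_T$.
\end{theorem}

\noindent{\em Proof.} An offer with $U_j\leq u$ arrives before the deadline with probability $1-\sE e^{-uT}$, so again $M=\int Qh$. Also $V\leq1+\sE\sum_j(s(S_j)X_j-1)^+=1+\int\Psi(Q)$. The lower bound follows from Lemma~\ref{lem:dual} as before.

Let $\lambda>\Lambda_T$, and call offer $j$ eligible if $S_j\leq\Phi(h(U_j)/\lambda)$. The eligible offers form a Poisson process, and their expected number $L(t)$ up to time $t$ is at most $\int\Phi(h/\lambda)\leq1$. Accept an eligible offer arriving at time $t$ with probability $1/(2-L(t))$. The probability of no acceptance before time $t$ is $\exp\{-\int_0^tdL/(2-L)\}=(2-L(t))/2$. The expected return is therefore
\begin{equation*}
\frac12\int_0^1Q(u)\int_0^{\Phi(h(u)/\lambda)}s(t)\,dt\,du=\frac{1}{2\lambda}\int Qh=\frac{M}{2\lambda}.\quad\Box
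\end{equation*}

Return now to the random horizon model, but let the seller hold $k$ units of each of $d$ resources. An offer is a finite menu of options $(x,c)$, where $x\geq0$ is a payment and $c\in[0,1]^d$ lists the amounts of the resources consumed. Every menu contains $(0,0)$, and the menus are drawn i.i.d. from a finite list. The seller chooses one option from each of the $N$ menus as it arrives, and the prophet chooses after seeing them all. Neither may exceed the stock. This covers the sale of $k$ identical items, matching with capacities, and network revenue management. Let $C_{k,d}(N)$ be the least constant such that the optimal expected totals satisfy $M\leq C_{k,d}(N)V$ in every such problem.

Bai et al.\ (2023) and Aouad and Ma (2022) approximate $V$ in problems of this kind by linear programs weighted by the $s_j$, and the rule below is of their type. Balseiro, Kroer and Kumar (2022) compare with the prophet when the horizon is chosen adversarially from an interval. The next theorem finds the prophet's advantage for each distribution of the horizon. Put
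\begin{equation*}
h_k(u):=\sE[N\sI(Nu<k)],\qquad\Lambda_k:=\inf\left\{\lambda>0:\int\Phi(h_k/\lambda)\leq k\right\},
\end{equation*}
and note that $\int_0^ph_k=\sE(k\wedge Np)$.

\begin{theorem} \label{thm:stock}
Let $\delta:=2/k+\sqrt{2\log(dk)/k}$, and suppose $\delta<1$. Then for every distribution of $N$,
\begin{equation*}
\left(1-\frac{1}{2\sqrt k}\right)\Lambda_k\leq C_{k,d}(N)\leq\frac{\Lambda_k}{1-\delta}.
\end{equation*}
\end{theorem}

\noindent{\em Proof.} Let $0<\lambda<\Lambda_k$, and take $Q$ from Lemma~\ref{lem:dual} with $g=h_k/\lambda$ and $b=k$. Let each offer propose the payment $X=Q(U)$ for one unit of every resource. At most $k$ offers are accepted, so $V\leq k+\int\Psi(Q)$, as in \eqref{eq:excess}. If $Z$ is binomial with parameters $n$ and $p$, then
\begin{equation*}
\sE(k\wedge Z)\geq\gamma\,(k\wedge np),\qquad\gamma:=1-1/(2\sqrt k).
\end{equation*}
This is trivial for $n\leq k$. For $p=k/n$ it follows from $\sE(k\wedge Z)=k-\frac12\sE|Z-k|$ and ${\rm Var}\,Z\leq k$. It extends to all $p$ because the left side is concave and nondecreasing in $p$. Consequently,
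\begin{equation*}
M\geq\gamma\int_0^\infty\sE[k\wedge N\sP(X>x)]\,dx=\gamma\int Qh_k>\gamma\lambda V,
\end{equation*}
which proves the lower bound.

For the upper bound, fix the distribution of the menus. For $0\leq p\leq1$, let $R(p)$ be the largest expected payment of a randomized choice from one random menu, subject to an expected consumption of at most $p$ of each resource. As the value of a finite linear program, $R$ is continuous, concave and nondecreasing. So $R(p)=R(0)+\int_0^pQ$ for some nonincreasing $Q\geq0$. Given $N=n$, the prophet's choice at a uniformly random index is feasible for $p=1\wedge(k/n)$. Hence
\begin{equation}
M\leq\sE\big[N\,R(1\wedge(k/N))\big]=\mu R(0)+\int Qh_k,
\label{eq:fluid}
\end{equation}
with the convention $\infty\cdot0=0$.

Let $\lambda>\Lambda_k$. If $\mu<\infty$, then $\lambda\geq1$, because $h_k(0^+)=\mu$ and $\Phi=\infty$ beyond $\mu$. So in all cases $\mu R(0)\geq\mu R(0)/\lambda$. Define $f_j$ by \eqref{eq:strips} with $h_k$ in place of $h$, and put $p_j:=\int f_j/\lambda$. By \eqref{eq:strip-sums}, $p_j\leq1$ and $\sum_jp_j\leq k$. Since $Q$ is nonincreasing and $0\leq f_j/\lambda\leq1$, we have $\int_0^{p_j}Q\geq\int Qf_j/\lambda$. Together with \eqref{eq:fluid}, this gives
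\begin{equation}
\sum_js_jR(p_j)\geq\mu R(0)+\frac1\lambda\int Qh_k\geq\frac M\lambda.
\label{eq:schedule}
\end{equation}

Let $\eps:=\delta-1/k$. At step $j$ the seller makes a tentative choice. With probability $1-\eps$ it is a choice attaining $R(p_j)$, and otherwise it is $(0,0)$. The choice is carried out if the earlier tentative choices together use at most $k-1$ units of each resource. This never exceeds the stock. For one resource, the earlier tentative consumption is a sum of independent $[0,1]$-valued variables with total mean at most $(1-\eps)k$. By Bernstein's inequality it exceeds $k-1$ with probability at most $\exp\{-(\eps k-1)^2/(2k)\}=1/(dk)$. So the $j$-th choice is carried out with probability at least $1-1/k$, on an event independent of that choice and of $N$. By \eqref{eq:schedule},
\begin{equation*}
V\geq(1-\eps)(1-1/k)\sum_js_jR(p_j)\geq(1-\delta)M/\lambda.\quad\Box
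\end{equation*}

\begin{example}
{\rm
Let $N$ be uniform on $\{1,\dots,n\}$, and let $n/k\to\infty$. Substitute $u=k/(nx)$ and write $z=\lambda^{-1/2}$. For $\lambda>1$, dominated convergence gives
\begin{equation*}
\frac1k\int\Phi(h_k/\lambda)\to\int_0^\infty\frac{1-\sqrt{1-z^2(x\wedge1)^2}}{x^2}\,dx=z\arcsin z.
\end{equation*}
Hence, if also $k/\log(2d)\to\infty$, then $C_{k,d}(N)\to\xi^2\doteq1.2413$, where $\xi\in(0,\pi/2)$ solves $\xi\sin\xi=1$. For a deterministic horizon, $\Lambda_k=1$. So with large stocks the prophet's advantage comes from foreseeing the number of customers, and $\Lambda_k$ measures it.
}
\end{example}

\section*{References}

\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\small
\item Alaei, S. (2014). Bayesian combinatorial auctions: expanding single buyer mechanisms to many buyers. {\em SIAM J. Comput.} {\bf 43}.

\item Alijani, R., Banerjee, S., Gollapudi, S., Munagala, K. and Wang, K. (2020). Predict and match: prophet inequalities with uncertain supply. arXiv:2001.06779.

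\item Allaart, P. C. (2007). Prophet inequalities for i.i.d. random variables with random arrival times. {\em Sequential Anal.} {\bf 26}.

\item Aouad, A. and Ma, W. (2022). A nonparametric framework for online stochastic matching with correlated arrivals. Preprint.

\item Bai, Y., El Housni, O., Jin, B., Rusmevichientong, P., Topaloglu, H. and Williamson, D. P. (2023). Fluid approximations for revenue management under high-variance demand. {\em Management Sci.} {\bf 69}.

\item Balseiro, S. R., Kroer, C. and Kumar, R. (2022). Online resource allocation under horizon uncertainty. arXiv:2206.13606.

\item Correa, J., Foncea, P., Hoeksma, R., Oosterwijk, T. and Vredeveld, T. (2017). Posted price mechanisms for a random stream of customers. {\em Proc. ACM EC 2017}.

\item Giambartolomei, G., Mallmann-Trenn, F. and Saona, R. (2025). IID prophet inequality with random horizon: going beyond increasing hazard rates. {\em Proc. ICALP 2025}; arXiv:2407.11752.

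\item Gordon, Y., Litvak, A., Sch\"utt, C. and Werner, E. (2002). Orlicz norms of sequences of random variables. {\em Ann. Probab.} {\bf 30}.

\item Hajiaghayi, M. T., Kleinberg, R. and Sandholm, T. (2007). Automated online mechanism design and prophet inequalities. {\em Proc. AAAI 2007}, 58--65.

\item Hill, T. P. and Kertz, R. P. (1982). Comparisons of stop rule and supremum expectations of i.i.d. random variables. {\em Ann. Probab.} {\bf 10}, 336--345.

\item Hill, T. P. and Kertz, R. P. (1983). Stop rule inequalities for uniformly bounded sequences of random variables. {\em Trans. Amer. Math. Soc.} {\bf 278}.

\item Kertz, R. P. (1986). Stop rule and supremum expectations of i.i.d. random variables: a complete comparison by conjugate duality. {\em J. Multivariate Anal.} {\bf 19}, 88--112.

\item Loiseau, P., Molina, M., Perchet, V., Perez-Salazar, S. and Verdugo, V. (2026). Kernel methods for refined prophet inequalities. arXiv:2608.08662.

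\item Samuel-Cahn, E. (1984). Comparison of threshold stop rules and maximum for independent nonnegative random variables. {\em Ann. Probab.} {\bf 12}, 1213--1216.

\item Samuel-Cahn, E. (1996). Optimal stopping with random horizon with application to the full-information best-choice problem with random freeze. {\em J. Amer. Statist. Assoc.} {\bf 91}.
\end{list}

\end{document}
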